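\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{variant}[thm]{Variant}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\calS{\mathcal S}
\newcommand\calM{\mathcal M}
\newcommand\calG{\mathcal G}
\newcommand\calA{\mathcal A}
\newcommand\calB{\mathcal B}
\newcommand\calK{\mathcal K}
\newcommand\calO{\mathcal O}
\newcommand\calW{\mathcal W}
\newcommand\FF{\mathbb F}
\newcommand\DD{\mathbb D}
\newcommand\ZZ{\mathbb Z}
\newcommand\Spc{\mathrm{Sp}_{\geq 0}}
\newcommand\dSet{\mathrm{dSet}}
\newcommand\Alg{\mathrm{Alg}}
\newcommand\CAlg{\mathrm{CAlg}}
\newcommand\Mod{\mathrm{Mod}}
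\newcommand\Mack{\mathrm{Mack}}
\newcommand\Map{\mathrm{Map}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Cov{\mathrm{Cov}}
\newcommand\Dinj{\Delta_{\mathrm{inj}}}
\newcommand\iso{\stackrel{\sim}{\longrightarrow}}
\DeclareMathOperator*{\colim}{colim}

\title{Symmetric Monoidal Groupoids Model\\ the K-Theory of $\infty$-Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
Nikolaus has attached a K-theory spectrum to every $\infty$-operad, and has
shown that for the nerve of a symmetric monoidal groupoid it is the classical one.

We prove that this special case accounts for the whole theory: once K-theory
equivalences are inverted, the dendroidal nerve is an equivalence between
symmetric monoidal groupoids and $\infty$-operads. Thus Thomason's theorem that
symmetric monoidal categories model all connective spectra already holds for
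groupoids. More generally, for every $\infty$-operad $\calO$ the $\calO$-algebras
in symmetric monoidal groupoids model exactly the connective algebras over the
operad of fundamental groupoids of $\calO$. In particular every connective
$E_\infty$-ring spectrum is the K-theory of a commutative rig groupoid.
\end{abstract}

\section{Introduction}

The classical input of algebraic K-theory is a symmetric monoidal groupoid $C$,
such as the groupoid of finite sets or that of finitely generated projective
modules over a ring. By a `groupoid' we always mean an ordinary one, with no
higher morphisms. The nerve of $C$ is an $E_\infty$-space with aspherical
components, and its group completion is a connective spectrum $\calK(C)$.

Nikolaus \cite{Nik} has extended this construction to $\infty$-operads. He
defines a spectrum $\calK(D)$ for each dendroidal set $D$, and his comparison
theorem \cite[Theorem 6.1]{Nik} gives a natural equivalence
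$\calK(N_dC)\simeq\calK(C)$, where $N_d$ is the dendroidal nerve. By
\cite{BaNi}, dendroidal sets up to stable equivalence model all connective
spectra. This raises the question of how much of the K-theory of
$\infty$-operads is covered by the comparison theorem. \\

A good deal is known when non-invertible morphisms are allowed. Thomason
\cite{Tho} proved that symmetric monoidal categories model all connective
spectra, and Mandell \cite{Man} gave a second proof by means of an inverse
K-theory functor. There are versions for multicategories, due to Johnson and Yau
\cite{JY2}, and for Mackey functors, due to Calle, Chan and P\'eroux \cite{CCP}.
K-theory preserves multiplicative structures \cite{EM,GGN}, and multiplicative
properties of Mandell's functor have been established in \cite{Elm,JY1,Yau}. The
categories of Thomason and Mandell are homotopy colimits. Their non-invertible
morphisms are what allows their nerves to have higher homotopy groups. For a
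groupoid, all groups $K_n$ with $n\geq 2$ have to be created by group completion.
Many particular spectra are known to arise from groupoids, for instance Moore
spectra \cite{SW}; see also \cite{Li}. The theorem of Kan and Thurston \cite{KT}
shows that every connected space has the homology of a group, but it does not
provide a symmetric monoidal structure. \\

In this paper we show that groupoids suffice. Let $\calG$ be the
$(2,1)$-category of symmetric monoidal groupoids and let $\calW$ be the class of
maps inverted by $\calK$. We prove that the dendroidal nerve induces an
equivalence of $\infty$-categories
\begin{equation*}
N_d:\ \calG[\calW^{-1}]\iso \dSet[\text{stable equivalences}^{-1}]\simeq\Spc
\end{equation*}
(Corollary \ref{cor:dend}). So all objects, maps and higher homotopies in the
stable homotopy theory of $\infty$-operads come from groupoids. To our knowledge
it was not known that every connective spectrum has the form $\calK(C)$ for a
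groupoid $C$.

Our main result, Theorem \ref{main}, also determines which multiplicative
structures can be realized. For every $\infty$-operad $\calO$ it gives an
equivalence
\begin{equation*}
\calK:\ \Alg_\calO(\calG)[\calW^{-1}]\iso\Alg_{\tau\calO}(\Spc),
\end{equation*}
where $\tau\calO$ is obtained by replacing each space of operations by its
fundamental groupoid. In particular connective $E_1$-, $E_2$- and
$E_\infty$-ring spectra are modelled by the corresponding rig groupoids
(Corollary \ref{cor:rings}). The same proof applies to connective genuine
$G$-spectra (Variant \ref{mackey}). \\

The proof is by cell attachment. Attaching an ordinary $E_\infty$-cell to a
groupoid may create higher homotopy groups. In Section \ref{sec_cells} we
introduce another class of cells for which this does not happen. In Section
\ref{sec_actions} we build from such cells an object $J$ which plays the role
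of an interval. The ends of $J$ are copies of the groupoid $\FF$ of finite sets,
but $J$ cannot be collapsed onto $\FF$. We therefore enlarge $\FF$ to a
commutative rig groupoid $\DD$ which receives a collapse map, and we show that
extension of scalars to $\DD$ does not change K-theory, even when it is carried
out within groupoids (Section \ref{sec_rig}). Over $\DD$ every algebra has a
resolution by a groupoid (Section \ref{sec_res}), and the theorem follows in
Section \ref{sec_comp}.

Several ingredients have a history. Cones built from Eilenberg swindles go back
to Karoubi and Wagoner, see \cite{Wag}. Ramzi, Sosnilo and Winges \cite{RSW} use
them to realize every spectrum as the K-theory of a stable $\infty$-category.
The cells of Section \ref{sec_actions} are close relatives of the categories
which Li \cite{Li} associates with ample groupoids; excision in that setting is
studied in \cite{CL}. The idea of replacing a missing map by a split extension
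is borrowed from Cuntz's quasi-homomorphisms \cite{Cun}.

\section{Preliminaries about \texorpdfstring{$E_\infty$}{E-infinity}-spaces}

We use the language of $\infty$-categories \cite{HTT,HA}, and all limits and
colimits are meant in this sense. Large $\infty$-categories are localized in a
larger universe. We write $\calS$ for spaces and identify small groupoids with
$1$-truncated spaces.

Let $\calM$ be the $\infty$-category of $E_\infty$-spaces, written additively.
We recall some standard facts, for which \cite{GGN} is a reference. The
$\infty$-category $\calM$ is presentable, and its finite coproducts agree with
its finite products. The forgetful functor to $\calS$ preserves limits and
sifted colimits. Its left adjoint is
\begin{equation*}
F(Y)=\bigsqcup_{n\geq0}(Y^n)_{h\Sigma_n}.
\end{equation*}
The cofibre $E/D$ of a map $D\to E$ in $\calM$ is the space of homotopy orbits
for the action of $D$ on $E$. There is a closed symmetric monoidal structure
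$\otimes$ on $\calM$ for which $F$ is symmetric monoidal. Its unit is
$\FF=F(*)$. Group completion is a symmetric monoidal functor
\begin{equation*}
\calK:\calM\to\Spc
\end{equation*}
with a fully faithful right adjoint. The maps which it inverts are called
\emph{K-equivalences}. They are stable under pushouts, colimits and tensor
products.

Symmetric monoidal groupoids, with strong monoidal functors and monoidal
transformations, form the full subcategory $\calG\subset\calM$ of $1$-truncated
objects. The inclusion has a left adjoint $\tau$, the fundamental groupoid. As
an endofunctor of $\calM$ it preserves finite sums and filtered colimits. All
mapping spaces into an object of $\calG$ are $1$-truncated, so $\tau$ is
compatible with $\otimes$ in the sense of \cite[Proposition 2.2.1.9]{HA}.

For a small $\infty$-operad $\calO$ we let
$\Alg_\calO(\calG)\subset\Alg_\calO(\calM)$ be the full subcategory of those
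algebras with respect to $\otimes$ whose value at each colour is a groupoid. For
example, a \emph{commutative rig groupoid} is an object of $\CAlg(\calG)$. By
the compatibility just mentioned, $X\to\tau X$ is naturally a map of
$\calO$-algebras for each $X\in\Alg_\calO(\calM)$. A map of algebras is a
K-equivalence if it is one at each colour.

We put $\Sym^nA=(A^{\otimes n})_{h\Sigma_n}$ and write $f\mathbin\square g$ for
the pushout product of two maps. Homotopy orbits of a group acting on an object
of $\calM$ are always formed in $\calM$.

\begin{definition}
A map $u:A\to B$ in $\calM$ is \emph{stably null} if $u+h\simeq h$ for some
$h:A\to B$. An object of $\calM$ is \emph{flasque} if it is the colimit of a
sequence $Q_0\to Q_1\to\cdots$ of stably null maps.
\end{definition}

\begin{lemma}\label{flasque}
If $Q$ is flasque then $\calK(Q)\simeq0$. Moreover $\tau Q$, $C\otimes Q$ for
$C\in\calM$, and $\Sym^nQ$ for $n\geq1$ are flasque.
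\end{lemma}
\begin{proof}
The four functors in question preserve sequential colimits. The functors
$\calK$, $\tau$ and $C\otimes-$ preserve finite sums and hence stably null maps.
For $\Sym^n$ this last property is Lemma \ref{polynomial}. Finally a stably null
map of spectra is zero on homotopy groups.
\end{proof}

We will use two forms of descent for simplicial spaces, see
\cite[Sections 6.1.2 and 6.1.3]{HTT}. Recall that $X_\bullet$ is a
\emph{groupoid object} if $X_n\simeq X_S\times_{X_{\{s\}}}X_{S'}$ whenever
$[n]=S\cup S'$ and $S\cap S'=\{s\}$. A natural transformation is
\emph{cartesian} if its naturality squares are pullbacks.
\begin{itemize}
\item[(D1)] If $X_\bullet$ is a groupoid object, then
$X_1\simeq X_0\times_{|X_\bullet|}X_0$.
\item[(D2)] If $X_\bullet\to X'_\bullet$ is cartesian, then
$X_0\simeq X'_0\times_{|X'_\bullet|}|X_\bullet|$.
\end{itemize}
Note also that $X_0\to|X_\bullet|$ is always surjective on components.

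\begin{definition}
Let $\Lambda$ and $\Lambda'$ be sets. A functor
$\calS^\Lambda\to\calS^{\Lambda'}$ is \emph{tame} if it preserves pullbacks and
$1$-truncated objects.
\end{definition}

Tame functors are closed under composition, finite products, retracts and
filtered colimits. They are also closed under colimits indexed by a groupoid
$\Gamma$, because $\colim_\Gamma$ is the forgetful functor
$\calS_{/\Gamma}\to\calS$. In particular $F$ is a tame endofunctor of $\calS$. A
functor which preserves pullbacks also preserves $k$-truncated maps, since these
are characterized by their iterated diagonals.

\section{Cells which preserve groupoids}\label{sec_cells}

In this section we introduce our cells and prove the two facts about attaching
them on which the paper rests.

\begin{definition}
In the following, colimits are taken in the arrow category of $\calM$.
\begin{enumerate}
\item A map is \emph{ind-free} if it is a filtered colimit of maps
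$F(S)\to F(S')$ induced by inclusions of sets $S\subset S'$. It is
\emph{ind-split} if it is a filtered colimit of inclusions $A\to A\oplus P$.
\item A \emph{cell} is a colimit, indexed by a small groupoid, of ind-free maps.
A \emph{weak cell} is such a colimit of ind-split maps.
\end{enumerate}
\end{definition}

It is essential that the transition maps in (1) are arbitrary. They may send a
generator to a sum of generators.

\begin{lemma}\label{closure}
If $f$ and $g$ are cells, then so are $f\mathbin\square g$ and
$(f^{\square n})_{h\Sigma_n}$. For every $C\in\calM$ the map $C\otimes f$ is a
weak cell.
\end{lemma}
\begin{proof}
The pushout product of $F(S)\to F(S')$ and $F(T)\to F(T')$ is obtained by
applying $F$ to the inclusion $S\times T'\cup S'\times T\subset S'\times T'$.
The pushout product preserves colimits in each variable, so it preserves
ind-free maps and cells. If $f=\colim_{\gamma\in\Gamma}f_\gamma$, then
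$(f^{\square n})_{h\Sigma_n}$ is the colimit of the maps
$f_{\gamma_1}\mathbin\square\cdots\mathbin\square f_{\gamma_n}$ over the
groupoid $(\Gamma^n)_{h\Sigma_n}$. The last claim holds since $C\otimes-$
preserves colimits.
\end{proof}

We analyse attachments by the following simplicial resolution. Let $\calA$ be a
presentable $\infty$-category. Let $g:A\to B$ be the colimit of maps
$g_\gamma:A_\gamma\to B_\gamma$ in $\calA$ over a groupoid $\Gamma$, and let
$A\to R$ be any map. For a space $T$ over $\Gamma$ we put
\begin{equation*}
E(T):=\colim_{t\in T}\,\big(R\sqcup_{A_t}B_t\big)\qquad\text{in }\calA_{R/}.
\end{equation*}
This defines a colimit-preserving functor $\calS_{/\Gamma}\to\calA_{R/}$. Let
$V$ be the set of objects of $\Gamma$. The \v Cech nerve $V_\bullet$ of
$V\to\Gamma$ is the ordinary nerve of $\Gamma$, so each $V_n$ is a set, and
\begin{equation}\label{cech}
R\sqcup_AB\simeq E(\Gamma)\simeq|E(V_\bullet)|.
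\end{equation}
Suppose that $g_v=\colim_{i\in I_v}g_{v,i}$ for directed posets $I_v$, and let
$R\to E_{v,i}$ be the pushout of $g_{v,i}$. The poset $\prod_vI_v$ is directed
and its projections are cofinal. Hence the restriction of $E$ to
$\calS_{/V}=\calS^V$ is given by
\begin{equation}\label{formula}
E(T)\simeq\colim_{(i_v)\in\prod_vI_v}\ \coprod_{v\in V}T_v\cdot E_{v,i_v},
\end{equation}
naturally in $T$. Here the coproduct and the tensoring with the space $T_v$ are
formed in $\calA_{R/}$. Any diagram in $\calS_{/\Gamma}$ with a cocone to
$V_0=V$ lifts to $\calS_{/V}$. This gives:
\begin{itemize}
\item[$(*)$] Each structure map $V_n\to V_m$ comes from a map of sets over $V$,
and each square in the groupoid condition for $V_\bullet$ comes from a pullback
square of sets over $V$.
\end{itemize}

\begin{definition}\label{def:tame}
Let $\calA$ be presentable and let $U:\calA\to\calS^\Lambda$ be a functor which
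preserves limits and sifted colimits, with left adjoint $L$. For $R\in\calA$ and
$Y\in\calS^\Lambda$ we write $R[Y]=R\sqcup L(Y)$. We call $R$ \emph{tame} if
the functor $Y\mapsto U(R[Y])$ is tame.
\end{definition}

If $R$ is tame then $U(R)$ is $1$-truncated, as one sees by taking $Y$ empty.

\begin{proposition}\label{attach}
In the situation of Definition \ref{def:tame}, let $\Phi:\calM\to\calA$ be a
colimit-preserving functor such that $\Phi(\FF)$ is free on a family of sets.
Then tame objects are closed under filtered colimits and under pushouts along
$\Phi(g)$, for every cell $g$.
\end{proposition}
\begin{proof}
The statement about filtered colimits follows from the one for tame functors.
For the other statement let $R$ be tame and apply the construction above to
$\Phi(g)$. By the assumption on $\Phi$ we have $E_{v,i}\simeq R[S_{v,i}]$ under
$R$, for families of sets $S_{v,i}$. Put
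\begin{equation*}
H(T,Y):=U\big(E(T)[Y]\big).
\end{equation*}
By \eqref{cech} we have $H(\Gamma,Y)\simeq|H(V_\bullet,Y)|$, and we must show
that $H(\Gamma,-)$ is tame. By \eqref{formula} the restriction of $H$ to
$\calS^V\times\calS^\Lambda$ is a filtered colimit of functors of the form
\begin{equation*}
(T,Y)\longmapsto U\Big(R\Big[\,Y\sqcup\bigsqcup_vT_v\times S_{v,i_v}\Big]\Big).
\end{equation*}
These are tame because $R$ is. So $H$ is tame on $\calS^V\times\calS^\Lambda$.

It follows from $(*)$ that $H(V_\bullet,Y)$ is a groupoid object and that the
face maps $H(V_1,Y)\to H(V,Y)$ are $0$-truncated. Consider the map
\begin{equation*}
c_Y:H(V,Y)\to H(\Gamma,Y).
\end{equation*}
It is surjective on components, and by (D1) its base change along itself is
$0$-truncated. So $c_Y$ is a surjective covering. If $Y$ is $1$-truncated, then
so is $H(V,Y)$, and therefore so is $H(\Gamma,Y)$.

Next let $Y\to Y'$ be any map. For each structure map $V_n\to V_m$, the square
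with corners $(V_n,Y)$, $(V_n,Y')$, $(V_m,Y)$, $(V_m,Y')$ is a pullback in
$\calS^V\times\calS^\Lambda$. Hence $H(V_\bullet,Y)\to H(V_\bullet,Y')$ is
cartesian, and (D2) gives
\begin{equation*}
H(V,Y)\simeq H(V,Y')\times_{H(\Gamma,Y')}H(\Gamma,Y).
\end{equation*}
Now take a pullback square in $\calS^\Lambda$ with terminal corner $Y'$. Its
image under $H(\Gamma,-)$ becomes, after base change along $c_{Y'}$, its image
under $H(V,-)$. The latter is a pullback and $c_{Y'}$ is surjective on
components, so the former is a pullback too.
\end{proof}

The second fact says that certain split cofibre sequences survive the passage
to fundamental groupoids.

\begin{proposition}\label{split}
Let $D\in\calG$ and let $D\to E$ be a pushout of a weak cell, with cofibre $Q$.
If $E\to Q$ has a section, then $D\to\tau E\to\tau Q$ is a cofibre sequence in
$\calM$. If in addition $Q$ is flasque, then $D\to\tau E$ is a K-equivalence.
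\end{proposition}
\begin{proof}
We first show that the fibres of $E\to Q$ are $1$-truncated. Apply the
construction above with $\calA=\calM$ and $R=D$, and put $Q(T)=E(T)/D$. By
\eqref{formula}, on $\calS^V$ the transformation $E(T)\to Q(T)$ is a filtered
colimit of projections $D\times P_i(T)\to P_i(T)$, for certain functors $P_i$.
So it is cartesian and has $1$-truncated fibres. By $(*)$ and (D2), the map
$E(V)\to Q(V)$ is the base change of $E\to Q$ along $Q(V)\to Q$. Since the last
map is surjective on components, the claim follows.

For $q\in Q$ let $Y$ and $Y'$ be the fibres over $q$ of $E\to Q$ and of
$\tau E\to\tau Q$. Both are $1$-truncated spaces with an action of $D$, and
there is an equivariant map $Y\to Y'$. Colimits of spaces commute with base
change, so $Y/D$ and $Y'/D$ are the fibres of $E/D\to Q$ and of
$(\tau E)/D\to\tau Q$. Thus $Y/D$ is contractible, and we must show that $Y'/D$
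is contractible.

The long exact sequences show that $Y\to Y'$ is bijective on components and
give, for each $y\in Y$, an exact sequence
\begin{equation*}
\pi_2(E,y)\to\pi_2(Q,q)\to\pi_1(Y,y)\to\pi_1(Y',y)\to1.
\end{equation*}
Let $s$ be the section, and let $Y^\circ\subset Y$ be the union of the
components of the points $s(q)+d$ with $d\in D$. For each $d$ the map
$s(-)+d$ is a section of the map of spaces $E\to Q$. So the first map in the
sequence is onto for $y\in Y^\circ$. Hence $Y^\circ$ is also identified with a
union of components of $Y'$, and it is stable under $D$. Since $Y/D$ is
connected and $\pi_0D$ is commutative, every point of $Y$ has a translate in
$Y^\circ$. The same then holds in $Y'$. Lemma \ref{cofinal} below gives
$Y'/D\simeq Y^\circ/D\simeq Y/D\simeq *$.

The last statement follows since $\calK$ preserves cofibre sequences and
$\calK(\tau Q)\simeq0$ by Lemma \ref{flasque}.
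\end{proof}

\begin{lemma}\label{cofinal}
Let $D\in\calM$ act on a space $Y$. Let $Y^\circ\subset Y$ be a $D$-stable union
of components which contains a translate of each point of $Y$. Then
$Y^\circ/D\to Y/D$ is an equivalence.
\end{lemma}
\begin{proof}
The space $Y$ is the directed union of the $D$-stable subspaces
$Y_d=\{y\mid y+d\in Y^\circ\}$, so we may replace $Y$ by $Y_d$. As $D$ is an
$E_\infty$-space, translation by $d$ is a natural endomorphism of $D$-spaces. It
is obtained by forming the relative product over $D$ with $+d:D\to D$. It
induces an equivalence on homotopy orbits, because $D/D\simeq*$. So in the
sequence of $D$-maps
\begin{equation*}
Y^\circ\subset Y_d\xrightarrow{+d}Y^\circ\subset Y_d
\end{equation*}
both composites of two consecutive maps are equivalences on homotopy orbits.
Hence all three maps are.
\end{proof}

\section{Cells from group actions}\label{sec_actions}

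Our next aim is to construct a cone and an interval out of cells.

Let $X$ be a locally compact, totally disconnected Hausdorff topological space.
We denote by $\Cov(X)$ the groupoid of local homeomorphisms $L\to X$ with $L$
compact Hausdorff. Equivalently, its objects are the finite coverings of compact
open subsets of $X$. It is symmetric monoidal under disjoint union. It is
covariant in $X$ for local homeomorphisms, and contravariant for proper maps.
The construction takes disjoint unions to coproducts, and $\Cov(X)=F(X)$ if $X$
is discrete.

\begin{lemma}\label{geometric}
Let a discrete group $G$ act on $X$, and let $X'\subset X$ be open and
invariant. Then $\Cov(X')_{hG}\to\Cov(X)_{hG}$ is a cell, and restriction
identifies its cofibre with $\Cov(X\setminus X')_{hG}$.
\end{lemma}
\begin{proof}
Consider the finite sets $\pi$ of pairwise disjoint, non-empty compact open
subsets of $X$. They form a directed poset, where $\pi\leq\pi'$ if each member
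of $\pi$ is a union of members of $\pi'$. Every object of $\Cov(X)$ is
isomorphic to one of the form $\bigsqcup_{A\in\pi}A\times S_A$ with finite sets
$S_A$. Every isomorphism between such objects is locally constant, so after
enlarging $\pi$ it is given by bijections of these finite sets. Therefore
$\Cov(X)\simeq\colim_\pi F(\pi)$.

Let $\pi_{X'}\subset\pi$ consist of the members contained in $X'$. Each compact
open subset of $X\setminus X'$ is the trace of a compact open subset of $X$.
Hence $\Cov(X')\to\Cov(X)\to\Cov(X\setminus X')$ is the colimit of the cofibre
sequences
\begin{equation*}
F(\pi_{X'})\to F(\pi)\to F(\pi\setminus\pi_{X'}).
\end{equation*}
Both maps are $G$-equivariant. So is the nullhomotopy of their composite, since
the component of the empty covering is contractible. Now take homotopy orbits.
\end{proof}

Let $\overline\ZZ=\ZZ\cup\{\infty\}$, where the integers are isolated and the
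intervals $[k,\infty]$ form a neighbourhood basis of $\infty$. For the rest of
this section put
\begin{equation*}
G=\bigoplus_{i\geq1}\ZZ,\qquad
Y_n=\overline\ZZ{}^{\,n}\times\bigoplus_{i>n}\ZZ,\qquad
Y=\bigcup_{n\geq0}Y_n .
\end{equation*}
The direct sums are discrete, and each $Y_n$ is an open subspace of $Y$. The
group $G=Y_0$ acts on $Y$ by translation. We define the \emph{cone}
$Z=\Cov(Y)_{hG}$. The inclusion $Y_0\subset Y$ induces a cell $z:\FF\to Z$.

\begin{lemma}\label{cone}
The object $Z$ is flasque.
\end{lemma}
\begin{proof}
It is the colimit of the objects
$Z_n=\Cov(Y_n)_{hG}\simeq\Cov(\overline\ZZ{}^{\,n})_{h\ZZ^n}$. The transition
map $u:Z_n\to Z_{n+1}$ is induced by $L\mapsto L\times\{0\}$. Let
$h_k:Z_n\to Z_{n+1}$ be induced by the $\ZZ^n$-equivariant functor
$L\mapsto L\times[k,\infty]$. Then $h_0\simeq u+h_1$. We also have
$h_0\simeq h_1$, since the two functors differ by the action of the last factor
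of $\ZZ^{n+1}$.
\end{proof}

For the interval we use the space $X=(\ZZ\times\{0,1\})\cup\{\infty\}$. All
points other than $\infty$ are isolated, and a neighbourhood basis of $\infty$
is given by the compact open sets
\begin{equation*}
e_k=\{\infty\}\cup\{(m,0)\mid m\geq k\}\cup\{(m,1)\mid m<-k\},\qquad k\geq0.
\end{equation*}
The group $\ZZ$ acts by translation in the first coordinate. Put
$J'=\Cov(X)_{h\ZZ}$. By Lemma \ref{geometric} the two free orbits give a cell
$(v_0,v_1):\FF\oplus\FF\to J'$ with cofibre $F(S^1)$. The object $e_0$ of
$\Cov(X)$ defines a map $e:\FF\to J'$. The \emph{interval} $J$ is the pushout of
\begin{equation*}
J'\xleftarrow{\ e\ }\FF\xrightarrow{\ z\ }Z .
\end{equation*}

\begin{lemma}\label{interval}
The maps $v_0,v_1:\FF\to J$ are K-equivalences.
\end{lemma}
\begin{proof}
The functor $\calK\circ F$ is $\Sigma^\infty_+$. So the integral homology of the
spectrum $\calK(J')$ vanishes in degrees above $1$, and there is an exact
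sequence
\begin{equation*}
0\to H_1\calK(J')\to\ZZ\xrightarrow{\partial}\ZZ v_0\oplus\ZZ v_1
\to H_0\calK(J')\to\ZZ\to0
\end{equation*}
in which $e$ maps to a generator on the right. If $t$ is translation by $1$,
then $e_0\sqcup\{(0,1)\}=t(e_0)\sqcup\{(0,0)\}$. Hence $e+v_1=e+v_0$ in
$\pi_0J'$, and $v_0-v_1$ lies in the image of $\partial$. This element is
primitive, so $\partial(1)=\pm(v_0-v_1)$. Therefore $H_1\calK(J')=0$, and
$v_i,e$ is a basis of $H_0\calK(J')$ for $i=0,1$. Since the spectra are
connective, $(v_i,e):\FF\oplus\FF\to J'$ is a K-equivalence. The claim follows
from $\calK(Z)\simeq0$.
\end{proof}

There is no map $J\to\FF$ which is the identity on both ends, since $e$ has
arbitrarily many copies of $v_0$ as summands. The following is a substitute.

\begin{proposition}\label{collapse}
There is a cell $f:\FF\to M$ with the following properties.
\begin{enumerate}
\item The cofibre $Q$ of $f$ is flasque, and $M\to Q$ has a section in $\calM$.
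\item There is a map $\rho:J\to M$ with $\rho v_0\simeq\rho v_1\simeq f$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\widehat Y$ be the set $(G\times\ZZ)\sqcup Y$. Let $r:\widehat Y\to Y$ be
the identity on $Y$ and the projection to $G=Y_0$ on $G\times\ZZ$. As a basis
for a topology on $\widehat Y$ we take the points of $G\times\ZZ$ and the sets
$r^{-1}(A)\setminus S$, where $A\subset Y$ is compact open and
$S\subset G\times\ZZ$ is finite. This topology is Hausdorff. The basic sets are
compact, since finitely many basic sets which cover $A$ miss only finitely many
points of $r^{-1}(A)$. Thus $\widehat Y$ is locally compact and totally
disconnected, and $r$ is a proper retraction onto the closed subspace $Y$.

The group $G\times\ZZ$ acts on $\widehat Y$, by translation on itself and
through $G$ on $Y$, and $r$ is equivariant. Put
$M=\Cov(\widehat Y)_{h(G\times\ZZ)}$. By Lemma \ref{geometric} the open orbit
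$G\times\ZZ$ gives a cell $f:\FF\to M$ with cofibre
\begin{equation*}
Q=\Cov(Y)_{h(G\times\ZZ)}\simeq F(S^1)\otimes Z.
\end{equation*}
This is flasque by Lemmas \ref{cone} and \ref{flasque}, and pullback along $r$
is a section $r^*:Q\to M$.

Define $X\to\widehat Y$ by $(m,i)\mapsto(0,m)\in G\times\ZZ$ and
$\infty\mapsto0\in Y$. This map is $\ZZ$-equivariant and takes $e_0$
homeomorphically onto the open set $r^{-1}(0)$. So it is a local homeomorphism
and induces a map $J'\to M$. The composite with either $v_i$ is $f$, and the
composite with $e$ is homotopic to
\begin{equation*}
\FF\xrightarrow{z}Z\to Q\xrightarrow{r^*}M.
\end{equation*}
We therefore obtain the map $\rho$ on the pushout $J$.
\end{proof}

\section{A rig groupoid with an interval}\label{sec_rig}

We now make the target of $\rho$ into a commutative algebra.

\begin{definition}
Let $\DD\in\CAlg(\calM)$ be the free commutative algebra on $M$ with unit $f$,
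that is, the pushout
\begin{equation*}
\DD:=\FF\otimes_{\Sym(\FF)}\Sym(M),
\end{equation*}
where $\Sym(\FF)\to\FF$ is adjoint to the identity of $\FF$.
\end{definition}

\begin{proposition}\phantomsection\label{rig}
\begin{enumerate}
\item The endofunctor $Y\mapsto\DD\otimes F(Y)$ of $\calS$ is tame. In
particular $\DD$ is a groupoid.
\item For every $C\in\calG$ the map $C\to\tau(\DD\otimes C)$ is a
K-equivalence. In particular $\FF\to\DD$ is a K-equivalence.
\item The fold map of $\DD$ factors, as a map of $\DD$-modules, as
\begin{equation*}
\DD\oplus\DD\xrightarrow{(v_0,v_1)}\DD\otimes J\xrightarrow{\ \epsilon\ }\DD.
\end{equation*}
\end{enumerate}
\end{proposition}
\begin{proof}
1) We apply Proposition \ref{attach} to $\calA=\CAlg(\calM)$, with $U$ the
underlying space and $\Phi=\Sym$. The initial object $\FF$ is tame, because
$\FF[Y]=\Sym(F(Y))\simeq F(F(Y))$. Hence its pushout $\DD$ along $\Sym(f)$ is
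tame. The functor $\DD\otimes F(Y)$ is a retract of
$\DD[Y]=\bigoplus_n\DD\otimes\Sym^nF(Y)$, so it is tame as well. \\

2) By Lemma \ref{filtration}, $\DD$ is the colimit of a sequence
$\FF=\DD_0\to\DD_1\to\cdots$ in which $\DD_{n-1}\to\DD_n$ is a pushout of
$f_n=(f^{\square n})_{h\Sigma_n}$. The projection from the target of $f_n$ to
its cofibre is $\Sym^nM\to\Sym^nQ$. It has a section by Proposition
\ref{collapse}.

Fix $n\geq1$, put $D=\tau(\DD_{n-1}\otimes C)$, and let $D\to E$ be the pushout
of $\DD_{n-1}\otimes C\to\DD_n\otimes C$. Since $\tau$ is left adjoint to the
inclusion of $\calG$, we have $\tau E\simeq\tau(\DD_n\otimes C)$. The map
$D\to E$ is a pushout of $f_n\otimes C$, which is a weak cell by Lemma
\ref{closure}. Its cofibre $\Sym^n(Q)\otimes C$ is flasque by Lemma
\ref{flasque}, and
\begin{equation*}
\Sym^n(Q)\otimes C\to\Sym^n(M)\otimes C\to E
\end{equation*}
is a section of the projection. By Proposition \ref{split} the map
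$\tau(\DD_{n-1}\otimes C)\to\tau(\DD_n\otimes C)$ is a K-equivalence. We
conclude by passing to the colimit over $n$. \\

3) Let $\epsilon$ be the $\DD$-linear extension of
$J\xrightarrow{\rho}M\to\DD$.
\end{proof}

\section{Resolutions by groupoids}\label{sec_res}

In this section we work in the symmetric monoidal $\infty$-category $\Mod_\DD$
of $\DD$-modules in $\calM$. A map of modules is \emph{cellular} if it is a
transfinite composite of pushouts of maps $\DD\otimes g$, where $g$ ranges over
cells. A module $A$ is cellular if $0\to A$ is. Coproducts of copies of $\DD$ are
examples. Cellular maps are closed under pushouts, coproducts and transfinite
composition. By Lemma \ref{closure} and induction on the cells, they are also
closed under pushout products over $\DD$. The relative tensor product is a bar
construction, so it preserves K-equivalences.

\begin{proposition}\label{factor}
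Every map $u:A\to X$ of $\DD$-modules factors as a cellular map followed by a
K-equivalence.
\end{proposition}
\begin{proof}
Suppose first that $A$ and $X$ are cellular. Let $A\oplus X\to X'$ be the
pushout of the cellular map $A\oplus A\to A\otimes_\DD(\DD\otimes J)$ along
$\mathrm{id}\oplus u$. Then $A\to A\oplus X\to X'$ is cellular, and $X\to X'$ is
a K-equivalence by Lemma \ref{interval}. The map $\epsilon$ of Proposition
\ref{rig} induces a retraction $X'\to X$ whose restriction to $A$ is $u$. This
is the required factorization. \\

Next we construct substitutes for the standard simplices. Let
$\Dinj\subset\Delta$ be the subcategory of injective maps, and let
$\underline\DD:\Dinj\to\Mod_\DD$ be the constant functor. We define functors
$0=P_{-1}\to P_0\to P_1\to\cdots$ over $\underline\DD$ whose values are
cellular. Given $P_{n-1}$, use the first step to factor $P_{n-1}([n])\to\DD$ as
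a cellular map $j_n$ followed by a K-equivalence. Let $P_{n-1}\to P_n$ be the
pushout of $\Dinj([n],-)\cdot j_n$. This map is an equivalence at $[m]$ for
$m<n$, it is $j_n$ at $[n]$, and it is cellular everywhere. So for
$P=\colim_nP_n$ the map $P\to\underline\DD$ is an objectwise K-equivalence.

For a semisimplicial module $B_\bullet$ consider the coend
\begin{equation*}
P\odot B_\bullet:=\int^{[n]\in\Dinj}P([n])\otimes_\DD B_n .
\end{equation*}
The map $P\odot B_\bullet\to\underline\DD\odot B_\bullet=\colim B_\bullet$ is a
colimit of K-equivalences, hence a K-equivalence. \\

Now let $u$ be arbitrary. The arrows $\mathrm{id}_\DD$ and $0\to\DD$ corepresent
the underlying spaces of source and target, so they are compact projective
generators of the arrow category of $\Mod_\DD$. Hence $u$ is the colimit of a
simplicial arrow $u_\bullet:A_\bullet\to X_\bullet$ whose terms are coproducts
of these two arrows \cite[5.5.8.13 and 5.5.8.22]{HTT}. In particular each $u_n$
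is cellular. Restriction to $\Dinj^{op}$ does not change the colimit
\cite[6.5.3.7]{HTT}.

The filtration of $P$ exhibits $P\odot A_\bullet\to P\odot X_\bullet$ as a
countable composite of pushouts of the maps $j_n\mathbin\square u_n$. So this
map is cellular, and so is the first map in the factorization
\begin{equation*}
A\longrightarrow A\sqcup_{P\odot A_\bullet}(P\odot X_\bullet)\longrightarrow X
\end{equation*}
of $u$. The second map is a K-equivalence, because $P\odot A_\bullet\to A$ and
$P\odot X_\bullet\to X$ are K-equivalences.
\end{proof}

We can now resolve algebras, and indeed whole diagrams of algebras.

\begin{proposition}\label{resolve}
Let $\calA$ be presentable, and let $\calA\to(\Mod_\DD)^\Lambda$,
$R\mapsto(R_\lambda)_\lambda$, be a functor which preserves limits and sifted
colimits. Let $U$ be its composite with the forgetful functor to
$\calS^\Lambda$, and assume that the initial object of $\calA$ is tame. Let $I$
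be an ordinary category, possibly large, in which each object is the target of
only a small set of morphisms.

Then for every $X:I\to\calA$ there is a map $R\to X$ of diagrams such that
every $R(i)_\lambda$ is a groupoid and every $R(i)_\lambda\to X(i)_\lambda$ is a
K-equivalence.
\end{proposition}
\begin{proof}
Let $L_\lambda:\Mod_\DD\to\calA$ be left adjoint to $R\mapsto R_\lambda$. We
construct a sequence $R_0\to R_1\to\cdots$ of diagrams over $X$, starting with
the initial diagram. Given $R_k$, we choose for each pair $(i,\lambda)$ a
factorization
\begin{equation*}
R_k(i)_\lambda\xrightarrow{\ a_{i,\lambda}\ }A_{k,i,\lambda}\longrightarrow
X(i)_\lambda
\end{equation*}
as in Proposition \ref{factor}. Let $R_k\to R_{k+1}$ be the pushout of
\begin{equation*}
\coprod_{i,\lambda}I(i,-)\cdot L_\lambda(a_{i,\lambda})
\end{equation*}
along the counit maps. At each object of $I$ this is a small coproduct, by the
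assumption on $I$. The chosen factorizations define the map $R_{k+1}\to X$. We
put $R=\colim_kR_k$.

Each $R(i)$ is obtained from the initial object by a transfinite sequence of
pushouts along maps $L_\lambda(\DD\otimes g)$, where $g$ is a cell. The functor
$L_\lambda(\DD\otimes-)$ preserves colimits and sends $\FF$ to a free object on
one generator. By Proposition \ref{attach}, $R(i)$ is tame. So $R(i)_\lambda$
is a groupoid.

The map $R_k(i)_\lambda\to R_{k+1}(i)_\lambda$ factors through
$A_{k,i,\lambda}$ over $X(i)_\lambda$. Thus $R(i)_\lambda\to X(i)_\lambda$ is
the sequential colimit of the K-equivalences $A_{k,i,\lambda}\to X(i)_\lambda$.
\end{proof}

\section{Comparison with spectra and
\texorpdfstring{$\infty$}{infinity}-operads}\label{sec_comp}

For an $\infty$-operad $\calO$ let $\calO\to\tau\calO$ be the map which is the
identity on colours and replaces each space of operations by its fundamental
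groupoid. Restriction along this map is an equivalence on algebras in any
$\infty$-operad whose spaces of operations are $1$-truncated \cite{SY}. In
particular
\begin{equation}\label{trunc}
\Alg_{\tau\calO}(\calG)\iso\Alg_\calO(\calG).
\end{equation}
So the K-theory of an $\calO$-algebra in $\calG$ is a $\tau\calO$-algebra. We
denote each class of K-equivalences by $\calW$.

\begin{thm}\label{main}
Let $\calO$ be a small $\infty$-operad.
\begin{enumerate}
\item K-theory induces an equivalence of $\infty$-categories
\begin{equation*}
\Alg_\calO(\calG)[\calW^{-1}]\iso\Alg_{\tau\calO}(\Spc).
\end{equation*}
In particular $\calG[\calW^{-1}]\simeq\Spc$.
\item The functor $\Alg_\calO(\calG)[\calW^{-1}]\to\Alg_\calO(\Spc)$ is an
equivalence if and only if, for each space of operations of $\calO$, the map to
its fundamental groupoid is an isomorphism on integral homology.
\end{enumerate}
\end{thm}

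\begin{remark}
The truncation level cannot be lowered any further: the group completion of a
discrete commutative monoid is discrete, so such monoids give only
Eilenberg--Mac Lane spectra. The condition in (2) fails for the operads $E_n$
with $3\leq n<\infty$, for which $\tau E_n\simeq E_\infty$.
\end{remark}

\begin{corollary}\label{cor:dend}
The dendroidal nerve induces an equivalence from $\calG[\calW^{-1}]$ to the
localization of $\dSet$ at the stable equivalences. In particular every
$\infty$-operad is stably equivalent to $N_dC$ for a symmetric monoidal groupoid
$C$, which is unique up to a zigzag of K-equivalences of symmetric monoidal
groupoids.
\end{corollary}
\begin{proof}
The K-theory of dendroidal sets is an equivalence from this localization of
$\dSet$ to $\Spc$, see \cite[Theorem 5.4]{BaNi} and \cite[Section 5]{Nik}. The
proof of \cite[Theorem 6.1]{Nik} gives an equivalence
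$\calK\circ N_d\simeq\calK$ of functors on the $\infty$-category $\calG$. Now
apply Theorem \ref{main} to the trivial operad.
\end{proof}

\begin{corollary}\label{cor:rings}
Connective $E_\infty$-ring spectra are the localization of commutative rig
groupoids at the K-equivalences. In particular every connective $E_\infty$-ring
spectrum is equivalent, as such, to the K-theory of a commutative rig groupoid.
The corresponding statements hold for $E_1$- and $E_2$-rings, and for pairs
consisting of a ring and a module.
\end{corollary}
\begin{proof}
The operads in question have $1$-truncated spaces of operations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1) By \eqref{trunc} we may assume that $\calO=\tau\calO$. Let $\Lambda$ be its
set of colours, and put
\begin{equation*}
\calA=\Alg_\calO(\Mod_\DD),\qquad\calB=\Alg_\calO(\calM),\qquad
\calB_1=\Alg_\calO(\calG).
\end{equation*}
The functor $\calK:\calB\to\Alg_\calO(\Spc)$ has a fully faithful right adjoint,
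so it is a localization at $\calW$. It remains to prove that the inclusion
induces an equivalence $\iota:\calB_1[\calW^{-1}]\to\calB[\calW^{-1}]$.

The $\infty$-category $\calA$ is presentable, and evaluation at the colours
preserves limits and sifted colimits \cite[Sections 3.2.2 and 3.2.3]{HA}. By the
formula for free algebras \cite[Section 3.1.3]{HA}, the free object on
$Y\in\calS^\Lambda$ has the value $\DD\otimes F(\calO(Y)_\lambda)$ at $\lambda$,
where
\begin{equation}\label{free}
\calO(Y)_\lambda=\bigsqcup_{n\geq0}\Big(\bigsqcup_{\lambda_1,\dots,\lambda_n}
\calO(\lambda_1,\dots,\lambda_n;\lambda)\times Y_{\lambda_1}\times\dots\times
Y_{\lambda_n}\Big)_{h\Sigma_n}.
\end{equation}
This is a colimit, indexed by a groupoid, of finite products of projections. So
it is a tame functor of $Y$. By Proposition \ref{rig}(1) the initial object of
$\calA$ is tame, and Proposition \ref{resolve} applies to $\calA$.

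Let $I$ be the category of simplices of the quasi-category $\calB$, and let
$I_1\subset I$ be that of $\calB_1$. The last vertex functors $p:I\to\calB$ and
$p_1:I_1\to\calB_1$ are localizations \cite[Proposition 7.3.15]{Cis}. Each
object of $I$ is the target of countably many morphisms. We apply Proposition
\ref{resolve} to $\DD\otimes p:I\to\calA$ and forget the module structures. This
gives a functor $R:I\to\calB_1$ and natural K-equivalences
\begin{equation}\label{zigzag}
R\longrightarrow\DD\otimes p\longleftarrow p
\end{equation}
in $\calB$, the second one by Proposition \ref{rig}(2). So $R$ sends a morphism
into $\calW$ whenever $p$ does, and it descends to a functor
\begin{equation*}
\overline R:\calB[\calW^{-1}]\to\calB_1[\calW^{-1}].
\end{equation*}
Restriction along a localization is fully faithful on functor categories.
Therefore \eqref{zigzag} shows that $\iota\overline R\simeq\mathrm{id}$.

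Over $I_1$ we compose both maps in \eqref{zigzag} with the map to the
fundamental groupoid. The result is a zigzag
\begin{equation*}
R|_{I_1}\longrightarrow\tau(\DD\otimes p_1)\longleftarrow p_1
\end{equation*}
of functors to $\calB_1$. The right map is a K-equivalence by Proposition
\ref{rig}(2). By two-out-of-three so is
$\DD\otimes p_1\to\tau(\DD\otimes p_1)$, and hence so is the left map. This
shows that $\overline R\iota\simeq\mathrm{id}$. \\

2) By the first part we have to decide when restriction
$\Alg_{\tau\calO}(\Spc)\to\Alg_\calO(\Spc)$ is an equivalence. Both sides are
monadic over $(\Spc)^\Lambda$. So this happens exactly when the map between the
two free algebra monads is an equivalence. These monads are given by the
analogue of \eqref{free} for spectra. It is therefore sufficient that all maps
\begin{equation*}
\Sigma^\infty_+\calO(\lambda_1,\dots,\lambda_n;\lambda)\to
\Sigma^\infty_+\tau\calO(\lambda_1,\dots,\lambda_n;\lambda)
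\end{equation*}
are equivalences. It is also necessary: on the free algebras with generators of
colours $\lambda_1,\dots,\lambda_n$, the displayed map is the summand in which
each generator occurs once. Finally, a map of connective spectra is an
equivalence if and only if it is an isomorphism on integral homology.
\end{proof}

Let $G$ be a finite group. We write $\Mack_G(\mathcal C)$ for the
$\infty$-category of functors from the $(2,1)$-category of spans of finite
$G$-sets to $\mathcal C$ which preserve finite products. Then $\Mack_G(\Spc)$ is
the $\infty$-category of connective genuine $G$-spectra, see \cite{GM} and
\cite[Appendix A]{CMNN}. The following strengthens the realization theorem of
\cite{CCP} from categories to groupoids.

\begin{variant}\label{mackey}
K-theory induces an equivalence
$\Mack_G(\calG)[\calW^{-1}]\simeq\Mack_G(\Spc)$.
\end{variant}
\begin{proof}
The functors $\calK$, $\tau$ and $\DD\otimes-$ preserve finite products, so they
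act on Mackey functors objectwise. Take $\calA=\Mack_G(\Mod_\DD)$, in which
limits and colimits are objectwise, and let $\Lambda$ be a set of
representatives of the transitive $G$-sets. The $E_\infty$-space of spans from
$\mu$ to $\lambda$ is $F(\Gamma_{\mu,\lambda})$, where $\Gamma_{\mu,\lambda}$ is
the groupoid of transitive $G$-sets over $\mu\times\lambda$. By the Yoneda lemma
the free object of $\calA$ on $Y\in\calS^\Lambda$ has the value
\begin{equation*}
\DD\otimes F\Big(\bigsqcup_\mu\Gamma_{\mu,\lambda}\times Y_\mu\Big)
\end{equation*}
at $\lambda$. This is a tame functor of $Y$, so Proposition \ref{resolve}
applies. The rest of the proof of Theorem \ref{main}(1) is unchanged.
\end{proof}

\section{Appendix: symmetric powers}

We prove here the two facts about symmetric powers which were used above. The
first is a form of the familiar principle that polynomial maps extend to group
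completions.

\begin{lemma}\label{polynomial}
If $u:A\to B$ is stably null and $n\geq1$, then $\Sym^n(u)$ is stably null.
\end{lemma}
\begin{proof}
For $w:A\to B$ let $\phi(w)$ be the class of $\Sym^n(w)$ in the group completion
of the commutative monoid $\pi_0\Map(\Sym^nA,\Sym^nB)$. We have to show that
$\phi(u)=0$.

Take maps $w_0,\dots,w_{n+1}:A\to B$. Their sum is the composite of the
diagonal, of $\bigoplus_iw_i$ and of the fold map. There is a natural
decomposition
\begin{equation*}
\Sym^n\Big(\bigoplus_iA_i\Big)\simeq\bigoplus_{n_0+\dots+n_{n+1}=n}\
\bigotimes_i\Sym^{n_i}A_i .
\end{equation*}
It expresses $\phi(\sum_iw_i)$ as a sum of terms indexed by the tuples $(n_i)$.
Replacing $w_i$ by zero kills the terms with $n_i>0$ and leaves the others
unchanged. In each tuple at least one of $n_1,\dots,n_{n+1}$ is zero. Hence
\begin{equation*}
\sum_{S\subset\{1,\dots,n+1\}}(-1)^{|S|}\,\phi\Big(w_0+\sum_{i\in S}w_i\Big)=0.
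\end{equation*}
Choose $h$ with $u+h\simeq h$ and put $w_1=\dots=w_{n+1}=h$. We compare this
identity for $w_0=u$ and for $w_0=0$. The terms with $S\neq\emptyset$ agree, so
$\phi(u)=\phi(0)=0$.
\end{proof}

The second is the standard filtration of the free commutative algebra on an
object with a unit.

\begin{lemma}\label{filtration}
Let $f:\FF\to M$ be a map in $\calM$ with cofibre $Q$, and let
$\DD=\FF\otimes_{\Sym(\FF)}\Sym(M)$. Then the unit $\FF\to\DD$ is the composite
of a sequence $\FF=\DD_0\to\DD_1\to\cdots$ in which $\DD_{n-1}\to\DD_n$ is a
pushout of $(f^{\square n})_{h\Sigma_n}$. The projection from the target of
$(f^{\square n})_{h\Sigma_n}$ to its cofibre is $\Sym^n$ of the projection
$M\to Q$.
\end{lemma}
\begin{proof}
The algebra $\DD$ is free on the $E_0$-algebra $f$. By
\cite[Section 3.1.3]{HA} its underlying object is the colimit of
$S\mapsto M^{\otimes S}$ over the category $\mathcal I$ of finite sets and
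injections. Let $\Psi$ be the restriction of this diagram to the subcategory
$\mathcal I_{\leq n}$ of sets with at most $n$ elements, and put
$\DD_n=\colim\Psi$.

Let $\Psi'$ be the left Kan extension to $\mathcal I_{\leq n}$ of the
restriction of $\Psi$ to $\mathcal I_{\leq n-1}$. Its colimit is $\DD_{n-1}$.
The map $\Psi'\to\Psi$ is an equivalence on sets with fewer than $n$ elements,
and it is $f^{\square n}$ on $\{1,\dots,n\}$. Left Kan extension along
$j:B\Sigma_n\to\mathcal I_{\leq n}$ is extension by zero. Thus $\Psi'\to\Psi$
is a pushout of $j_!j^*\Psi'\to j_!j^*\Psi$, and the first claim follows by
taking colimits.

For the second claim, the map of arrows from $f$ to $0\to Q$ is a pushout
square. Pushout products and homotopy orbits preserve pushout squares. So the
induced map from $(f^{\square n})_{h\Sigma_n}$ to $0\to\Sym^nQ$ is a pushout
square too.
\end{proof}

\end{document}
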